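\documentclass[amsmath,amssymb]{epl}

\begin{document}

\title{Heavy Tails and Ultra-small Worlds from Locally Optimal Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The hubs of software graphs have been conjectured to result from a trade-off between sparse wiring and short paths. We prove a precise form of this conjecture, in a model with no growth, geometry or preferential attachment. The energy of a graph is its mean path length plus a cost of order $k^\alpha$ for each node of degree $k$, so that hubs are penalized. For $1<\alpha<2$, {\em every} local minimum has diameter of order $\ln\ln N$ and a degree tail confined between two power laws, up to powers of $\ln\ln N$. For global minima and any $\alpha>1$, the upper envelope of the tail has exactly the exponent of a scale-free net with $\gamma=\alpha+1$. Local minima approach this exponent as the range of the allowed moves grows. Explicit local minima show that the envelope cannot be replaced by a pure power law.
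\end{abstract}

Hubs and short paths appear together in many natural and artificial nets. In scale-free (SF) nets the fraction $P_>(k)$ of nodes with at least $k$ links falls as $k^{1-\gamma}$ \cite{ba}, and in small worlds a few steps separate most pairs of nodes although clustering is high \cite{ws}. Valverde, Ferrer Cancho and Sol\'e \cite{vfs} found both patterns in class diagrams, with $\gamma$ between $2.5$ and $2.85$, and related observations followed \cite{myers}. They noted that engineers seek cheap wiring and good communication while avoiding hubs. They attributed the observed scaling to local optimization, and conjectured that low cost together with short paths is a general source of SF nets.

The support for this mechanism has been numerical \cite{fs,colizza,barbosa}. If the cost is just the number of links, the exact optimum is attained by a star or by the complete graph \cite{flmps}. Analytical results concern mainly geometric growth models. The power law of the model of ref.~\cite{fkp} can cover only a vanishing fraction of the nodes, for almost all scalings of its parameter \cite{bbbcr}. A related trade-off gives a power law with an exponential cut-off \cite{dsouza}. Popularity-similarity optimization gives scaling and clustering, but its cost explicitly favors old nodes \cite{pso}. For the network creation game of ref.~\cite{bilo}, the power law rests on simulations. In the converse direction, SF degrees are known to allow distances of order $\ln\ln N$ \cite{ch,cl}, and recent algorithms shorten paths for a prescribed degree sequence \cite{vr}. None of these works shows that minimizing path length and cost over all graphs forces a heavy tail.

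Here we show that it does, and that the optimization need not find the best design. Any descent by simple moves, from any initial graph and in any order, ends in a net with hubs on a whole hierarchy of scales.

A {\em design} is a connected simple graph $\Omega$ on $N$ nodes (classes) that contains a given set $\Omega_0$ of required links. We assume that $\Omega_0$ has degrees at most $\Delta$; it may be empty. Let $k_v$ be the degree of $v$, $d(u,v)$ the number of links on a shortest path, $l=N^{-2}\sum_{u,v}d(u,v)$ the mean path length and $D$ the diameter. Brackets denote averages over nodes. The three design rules are expressed by the energy
\begin{equation}
E(\Omega)=l+\langle f(k)\rangle ,\qquad
\mu_1k^{\alpha-1}\le f(k)-f(k-1)\le\mu_2k^{\alpha-1},
\end{equation}
with $f(0)=0$, $\mu_1,\mu_2>0$ and $\alpha>1$. An example is a wiring cost proportional to $k$ plus a hub penalty proportional to $k^\alpha$. This is the trade-off of ref.~\cite{fs}, with a marginal link cost of the kind simulated in ref.~\cite{barbosa}. We write
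\begin{equation}
\beta=\frac{\alpha}{\alpha-1},\qquad M=\langle k^\alpha\rangle\ge1,\qquad \kappa=M^{1/\beta}.
\end{equation}

A {\em move} deletes one link, shifts one end of one link, or adds the missing links of a rooted tree of depth at most $q$ drawn on the existing nodes. The result must be a design. For $q=1$, the last move just gives new links to a single class. A design is {\em $q$-stable} if no move lowers $E$. Every descent ends in such a design, a $q$-stable design is $1$-stable, and a global minimum is $q$-stable for all $q$. When $\beta^q>\alpha$, which for $q=1$ means $\alpha<2$, define
\begin{equation}
\tau_q=\left[1-\left(\alpha/\beta^q\right)^{1/(q+3)}\right]^{-1}.
\end{equation}
Then $\tau_q>\alpha$ and $\tau_q=\alpha+O(1/q)$. Below, $c$ and $C$ are positive constants that may change from line to line. They depend only on $\alpha,\mu_1,\mu_2,\Delta,q$ and on the exponents that we fix, and $N$ is large in terms of the same parameters.

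{\bf Theorem 1.} {\em Let $1<\alpha<2$ and $q\ge1$. Every $q$-stable design has the following properties.}

{\em (a) $c\ln\ln N\le l\le D\le C\ln\ln N$ and $M\le C(\ln\ln N)^2$.}

{\em (b) For all $1\le k\le N^c$,}
\begin{equation}
c\,M^{-1/(\alpha-1)}\,k^{-(\alpha+1)\beta}\le P_>(k)\le Mk^{-\alpha}.
\end{equation}

{\em (c) Fix $a>\min\{\alpha+1,\tau_q\}$. Whenever $(2M)^C\le k\le N^c$, the window $[k,k^C]$ contains a value $K$ with}
\begin{equation}
K^{-a}<P_>(K)\le MK^{-\alpha}.
\end{equation}

{\bf Theorem 2.} {\em Let $\alpha>1$. Every global minimum of $E$ has $M\le C$ and $l=2\log_\beta\ln N+O(1)$, and satisfies (c) for every $a>\alpha$.}

In the usual notation, the upper envelope of the tail has $\alpha+1\le\gamma\le\alpha+2$ in every local minimum. This interval shrinks to $\gamma=\alpha+1$ as $q$ grows, and that value is exact for global minima. The upper bound $P_>(k)\le Mk^{-\alpha}$ is Markov's inequality. The work lies in bounding $M$ and in showing that hubs must exist.

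We need a few tools. The {\em density} of a set $X$ of nodes is $|X|/N$, its {\em $r$-neighborhood} is $\{u:d(u,X)\le r\}$, and $[z]_+=\max\{z,0\}$. If $X$ has density at most $\xi$, H\"older's inequality gives
\begin{equation}\label{holder}
\frac1N\sum_{v\in X}k_v\le M^{1/\alpha}\xi^{1/\beta},\qquad
\frac1N\sum_{v\in X}k_v^{\alpha-1}\le\kappa\,\xi^{1/\alpha}.
\end{equation}
In particular, at least half of the nodes have $k_v^{\alpha-1}\le2\kappa$. We call them {\em cheap}. Giving $j$ more links to a node of degree $k$ raises $f$ by between $c$ and $C$ times $jk^{\alpha-1}+j^\alpha$. Suppose that a tree of depth at most $q$ gives $j_v$ new links to each node $v$ and changes the distances to $d'$. In a $q$-stable design,
\begin{equation}\label{stab}
\frac1N\sum_{u,v}\left[d(u,v)-d'(u,v)\right]\le C\sum_v\left(j_vk_v^{\alpha-1}+j_v^\alpha\right).
\end{equation}
We call the right-hand side the {\em price} of the tree. Finally, we fix one shortest path for each ordered pair of nodes and call it the {\em route} of the pair.

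First, we relate $M$ to the distances in both directions. The next bound is a version, valid for all graphs, of the estimate of Cohen and Havlin for SF nets \cite{ch}.

{\bf Lemma 1.} {\em Every design has $l\ge2\log_\beta(\ln N/\ln 2M)-C$.}

{\em Proof.} Let $Z=2^\alpha M$. By (\ref{holder}), the $1$-neighborhood of a set of density $\xi$ has density at most $Z(\xi/Z)^{1/\beta}$. By iteration, the $r$-neighborhood of a set of at most $N^{2/3}$ nodes has density at most $\epsilon_r=ZN^{-\beta^{-r}/3}$. A random sample of $\lceil\sqrt N\rceil$ nodes meets any given set of at least $\sqrt N$ nodes with probability above $1/2$. Hence at most a fraction $2\epsilon_r$ of the nodes have $\sqrt N$ or more nodes in their ball of radius $r$. For every other node, the ball of radius $2r$ has density at most $\epsilon_r$. So at most a fraction $3\epsilon_r$ of the pairs have $d\le2r$. Put $n=\lfloor\log_\beta(\ln N/(3\ln 6Z))\rfloor$. Then $3\epsilon_{n-i}\le2^{-\beta^i}$ for $0\le i\le n$. These bounds are summable, so $l\ge2n-C$. $\square$

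{\bf Lemma 2.} {\em Every $1$-stable design has $M\le CD^2$.}

{\em Proof.} The quantity $NM$ is the sum of $k_h^{\alpha-1}$ over all pairs $(h,e)$, where $e=hx$ is a link at $h$. Set aside the pairs in which $e$ is required, or is a bridge with more than $N/2$ nodes on the side of $x$. There are at most $\Delta+1$ of these for each $h$, and they contribute at most $(\Delta+1)N\kappa$.

For the other pairs, let $t_e$ be the number of routes through $e$. If $e$ is not a bridge, delete it. Every node stays within distance $D$ of $h$ or $x$. Assign each node to the nearer of the two. Some link joins the two groups, so $h$ and $x$ stay within distance $2D+1$. If $e$ is a bridge, the side of $h$ has at least $N/2$ nodes, among them some $y\ne h$ with $k_y^{\alpha-1}\le4\kappa$. Replace $hx$ by $yx$. In both cases each route through $e$ is lengthened by at most $2D$. Stability gives $\mu_1k_h^{\alpha-1}\le2Dt_e/N$, with an extra term $C\kappa$ for a bridge. There are fewer than $N$ bridges, and $\sum_et_e\le N^2D$. Thus $M\le C(D^2+M^{1/\beta})$, and the claim follows because $\beta>1$. $\square$

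The central step says that, in a stable design, a small set can be replaced by a much smaller one that is only slightly harder to reach. Iterated growth estimates are familiar from network creation games \cite{dhmz}, and the sampling bound in the second half of the proof is the one used for distance oracles \cite{tz}.

{\bf Lemma 3.} {\em Let $\alpha>1$, $b=\beta^q>\alpha$ and $1<\rho<b/\alpha$. There is $\eta>0$ such that the following holds in every $q$-stable design. If $1\le m\le N^{1/b}$ and $A\ne\emptyset$ has density at most $1/m$, then some $A'\ne\emptyset$ of density at most $m^{-\rho}$ satisfies}
\begin{equation}\label{grow}
d(u,A')\le d(u,A)+q+2+\kappa m^{-\eta}
\end{equation}
{\em for all but a fraction $Cm^{-\eta}$ of the nodes $u$.}

{\em Proof.} Choose $0<\eta\le1/(2\alpha)$ with $\alpha(\rho+\eta)\le(1-2\eta)b$, and put $B=m^{1-2\eta}$. Consider a tree of depth $q$ whose vertices at height $i$ above the leaves have $j_i=\lceil B^{\beta^i-\beta^{i-1}}\rceil$ children. Write $J_i=j_1\cdots j_i$ and $J=J_q$. Since $\alpha(\beta-1)=\beta$,
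\begin{equation}
B^{\beta^i-1}\le J_i\le2^qB^{\beta^i-1},\qquad j_i^\alpha\le2^\alpha BJ_i .
\end{equation}
There are $J/J_i$ vertices at height $i$, so the $\alpha$-th powers of the degrees of this tree sum to at most $CBJ$. It has at most $CB^{b-\beta}=o(N)$ inner vertices, and we place them on distinct cheap nodes.

Let $S$ consist of $\sigma=\lceil m^{\rho+\eta}\rceil$ independent uniform nodes, and note that $\sigma^\alpha\le CBJ$. Split $A$ into at most $N/(mJ)+1$ groups of at most $J$ nodes. For each group, form a move by using its nodes as the leaves and joining the root to all of $S$. If a node occurs in several roles, keep a breadth-first tree of the resulting graph. The price is at most $C\kappa BJ$ plus $C$ times the sum of $k_v^{\alpha-1}$ over the group and over $S$. The sum over $S$ has mean at most $\sigma\kappa\le C\kappa BJ$. By (\ref{holder}) and $m^b\le N$, the mean prices of all these moves add up to at most
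\begin{equation}
C\kappa\left(BN/m+BJ+Nm^{-1/\alpha}\right)\le C\kappa Nm^{-2\eta}.
\end{equation}
For each pair $(u,v)$, one of the moves creates a path of length at most $d(u,A)+q+1+d(v,S)$. Sum (\ref{stab}) over the moves and apply Markov's inequality. For uniform $u,v$ and random $S$, with probability at least $1-Cm^{-\eta}$,
\begin{equation}\label{up}
d(u,v)\le d(u,A)+d(v,S)+q+1+\kappa m^{-\eta}.
\end{equation}

We now bound $d(u,v)$ from below. Fix $v$, take a breadth-first tree of $\Omega$ rooted at $v$, and let $p=2m^\rho\le N$. Repeatedly pick a deepest node whose remaining subtree has at least $p$ nodes, call it a {\em head}, and remove that subtree. If nodes remain at the end, let $v$ be their head. The set $A_v$ of heads has at most $N/p+1\le Nm^{-\rho}$ elements. For $u\notin A_v$, let $x(u)$ be the node just before the head of $u$ on the tree path from $u$ to $v$. Each node equals $x(u)$ for fewer than $p$ choices of $u$, and
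\begin{equation}\label{down}
d(u,v)\ge d(u,A_v)-1+d(x(u),v).
\end{equation}
List the nodes by their distance from $v$. The $r$-th is strictly closer to $v$ than $S$ only if $S$ misses the first $r$. The mean number of such nodes is therefore at most $\sum_{r=1}^N(1-r/N)^\sigma\le N/\sigma$. So $d(x(u),v)<d(v,S)$ has probability at most $p/\sigma\le2m^{-\eta}$. Outside the two exceptional events, (\ref{up}) and (\ref{down}) give (\ref{grow}) with $A'=A_v$, and (\ref{grow}) is trivial if $u\in A_v$. This conclusion does not involve $S$, so by averaging some $v$ gives the required set. $\square$

The lemma can be iterated. Let $m_*$ be a large constant and $m_*\le m\le N^{\rho/b}$. Write $m=m_n$, where $m_{i+1}=m_i^\rho$ and $m_*\le m_0<m_*^\rho$, so that $n\le C\ln\ln m$. The heads obtained with $p=2m_0$ have density at most $1/m_0$, and every node is within distance $p$ of them. Apply Lemma 3 at $m_0,\dots,m_{n-1}$. The sum $\sum_im_i^{-\eta}$ is as small as we wish if $m_*$ is large. We obtain a set $A$ with
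\begin{equation}\label{chain}
|A|\le N/m,\qquad d(u,A)\le C(\kappa+\ln\ln m)\ \ \mbox{for at least $9N/10$ nodes $u$}.
\end{equation}

{\em Proof of Theorem 1(a).} Since $\alpha<2$, we have $\beta>2$. Use $q=1$ and fix $1<\rho<\beta/2$, so that $\omega=\rho/\beta$ lies between $1/\beta$ and $1/2$. Let $A$ be any nonempty set of at most $3N^{1-\omega}\ln N$ nodes. Joining one cheap node to all of $A$ has price at most $C\kappa[\,|A|^\alpha+N(|A|/N)^{1/\alpha}]$. Because $\alpha(1-\omega)<1$, stability gives
\begin{equation}\label{star}
\frac1{N^2}\sum_{u,v}\left[d(u,v)-d(u,A)-d(v,A)-2\right]_+\le\kappa N^{-c}.
\end{equation}
Apply this to the set (\ref{chain}) with $m=N^\omega$. More than half of the pairs are then within distance $R=C(\kappa+\ln\ln N)$. Hence some ball of radius $R$ has at least $N/2$ nodes, and by (\ref{holder}) it contains a cheap node $y$.

Suppose that $d(x,y)=L>4R+3$. The link $xy$ would bring $x$ and each of its neighbors closer to every node of the ball by at least $L-4R-3$. By (\ref{stab}),
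\begin{equation}
(k_x+1)(L-4R-3)\le C(k_x^{\alpha-1}+\kappa)\le C(k_x+1)\kappa .
\end{equation}
Therefore $D\le C(\kappa+\ln\ln N)$. Lemma 2 gives $\kappa\le CD^{2/\beta}$, and $2/\beta<1$, so $D\le C\ln\ln N$. Lemma 2 now bounds $M$, and Lemma 1 bounds $l$ from below. $\square$

{\em Proof of Theorem 1(b).} If $x,y,z$ are consecutive on a route, the link $xz$ shortens that route by one. By (\ref{stab}), the number of routes containing a given consecutive triple is at most
\begin{equation}\label{wedge}
CN\max\{k_x,k_z\}^{\alpha-1}.
\end{equation}
Let $\Omega'$ be the subgraph induced by the nodes of degree at most $k$, and call a route {\em low} if it lies in $\Omega'$. By (\ref{wedge}), each node lies on at most $T=CNk^{\alpha+1}$ low routes.

We first show that there are $o(N^2)$ low routes. Components of $\Omega'$ with fewer than $N^\omega$ nodes contain at most $N^{1+\omega}$ of them. For $u$ in any other component, let $r_u$ be the least radius at which its ball in $\Omega'$ has at least $N^\omega$ nodes. A sample of $\lceil2N^{1-\omega}\ln N\rceil$ nodes misses such a ball with probability at most $N^{-2}$, so some set $A$ of at most this size meets them all. By (\ref{star}) and part (a), all but $o(N^2)$ low routes have length at most $r_u+r_v+2$, where $u,v$ are their ends. Such a route contains a node common to the balls of $\Omega'$ with radii $r_u+1$ and $r_v+1$ around $u$ and $v$. Each of these balls has at most $(k+1)^2N^\omega$ nodes. If $y$ belongs to $n_y$ of them, the number of such routes is at most
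\begin{equation}
\sum_y\min\{n_y^2,T\}\le\sqrt T\sum_yn_y\le Ck^{(\alpha+5)/2}N^{3/2+\omega}.
\end{equation}
Since $\omega<1/2$, this is $o(N^2)$ for $k\le N^c$.

Let $t_h$ now count the routes whose first node of degree above $k$ is $h$. We have shown that $\sum_ht_h\ge N^2/2$. The two nodes preceding $h$ can be chosen in at most $kk_h$ ways, and the three nodes preceding it in at most $k^2k_h$ ways. Apply (\ref{wedge}) to the triple ending at $h$, or to the triple just before $h$. At most $3Nkk_h$ of these routes reach $h$ within two steps. Hence
\begin{equation}\label{entry}
t_h\le CN\min\{k\,k_h^\alpha,\ k^{\alpha+1}k_h\}.
\end{equation}
The second bound and (\ref{holder}) give $1\le Ck^{\alpha+1}M^{1/\alpha}P_>(k)^{1/\beta}$, which proves (b). $\square$

{\em Proof of Theorem 1(c).} Suppose that $P_>(K)\le K^{-a}$ throughout $[k,k^\Lambda]$, where $\Lambda$ is a constant to be chosen. We derive a contradiction in each of two cases.

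Let $a>\alpha+1$, and take $\Lambda(\alpha-1)\ge\alpha+2$. The degrees above $k^\Lambda$ sum to at most $NMk^{-\Lambda(\alpha-1)}$. By the second bound in (\ref{entry}), these nodes contribute at most $CN^2M/k\le N^2/4$ to $\sum_ht_h$. The first bound, followed by a sum over the intervals $(2^ik,2^{i+1}k]$, gives
\begin{equation}
c\le\frac1N\sum_{k<k_h\le k^\Lambda}k_h^{\alpha+1}\le Ck^{\alpha+1-a}.
\end{equation}
This is false for large $k$.

Let instead $a>\tau_q$. This case uses only $\beta^q>\alpha$, and not $\alpha<2$. Put $\theta=1-1/a$. By the definition of $\tau_q$ we can fix $\rho<b/\alpha$ with $\rho\theta^{q+3}>1$. Take $\Lambda(\alpha-1)\ge a\rho+1$ and $m=k^a$, where $k\le N^{1/(ab)}$. Consider a set of density at most $\xi\in[m^{-\rho},m^{-1}]$. The value $K=\xi^{-1/a}$ lies in the window. Since $k\ge M$, the $1$-neighborhood of the set has density at most
\begin{equation}
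\xi(K+1)+\int_K^\infty P_>(z)\,dz\le C\left(\xi^\theta+Mk^{-\Lambda(\alpha-1)}\right)\le C\xi^\theta .
\end{equation}
By iteration, the $(q+3)$-neighborhood of any set of density at most $m^{-\rho}$ has density at most $Cm^{-\rho\theta^{q+3}}\le1/m$.

Given $A$ of density at most $1/m$, take $A'$ from Lemma 3 and let $A''$ be its $(q+3)$-neighborhood. Then $A''$ again has density at most $1/m$. Distances are integers, and $\kappa m^{-\eta}<1$ for $k\ge(2M)^C$. Hence $d(u,A'')\le[d(u,A)-1]_+$ for all but a fraction $Cm^{-\eta}$ of the nodes. Start from the set (\ref{chain}) and repeat this operation $\lceil C(\kappa+\ln\ln m)\rceil$ times. The final set has density at most $1/m$. Yet it contains a fraction at least $9/10-C(\kappa+\ln\ln m)m^{-\eta}>1/2$ of the nodes, which is impossible. $\square$

{\em Proof of Theorem 2.} We compare the minimum with a hierarchy of hubs, similar to those of refs.~\cite{ch,aldous}. Put $\xi_i=\exp(1-i-\beta^i)$. Choose nested sets $W_0\supseteq W_1\supseteq\dots\supseteq W_n$ with $|W_i|=\lceil N\xi_i\rceil$, stopping at the first singleton. Then $n\le\log_\beta\ln N+1$. Link each node of $W_{i-1}\setminus W_i$ to one node of $W_i$, as evenly as possible. The links of level $i$ alone have
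\begin{equation}
\langle k^\alpha\rangle^{1/\alpha}\le(2\xi_{i-1})^{1/\alpha}+2\xi_{i-1}\xi_i^{-1/\beta}\le Ce^{-i/\alpha}.
\end{equation}
By Minkowski's inequality, all levels together with $\Omega_0$ form a design with $M\le C$ and $l\le2n$. A global minimum therefore obeys $l+cM\le2\log_\beta\ln N+C$. Lemma 1 gives $cM\le2\log_\beta\ln2M+C$, so $M\le C$ and $l=2\log_\beta\ln N+O(1)$. Finally, given $a>\alpha$, choose $q$ with $\beta^q>\alpha$ and $\tau_q<a$, and apply the second case of the previous proof. $\square$

One may ask whether Theorem 1 could be sharpened to a pure power law with a single exponent. It cannot.

{\bf Proposition.} {\em Let $1<\alpha<2$ and $\Omega_0=\emptyset$. For every $\lambda<\beta$ close enough to $\beta$, and $f(k)=\mu k^\alpha$ with $\mu$ small enough, there are arbitrarily large $1$-stable trees whose degrees take only values $k_i$ with $k_{i+1}\asymp k_i^\lambda$ and $P_>(k_i)\asymp k_i^{-\lambda/(\lambda-1)}$.}

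{\em Proof.} Let $\nu=(\lambda-1)(\alpha-1)<1$. For $\lambda$ near $\beta$ we have $\lambda>2$ and $\lambda^2\nu>\beta$, and hence $\lambda\nu>1$. Starting from $s_0=1$, define
\begin{equation}
w_i=s_i/\mu,\qquad j_i=\lceil w_{i-1}^{\lambda-1}\rceil,\qquad s_i=1+j_is_{i-1},\qquad p_i=j_i^{\alpha-1},
\end{equation}
with $p_0=1$. Take the tree of height $n$ in which nodes of height $i$ have $j_i$ children, so that $N=s_n$. Then $w_i\asymp w_{i-1}^\lambda$, and a fraction of order $1/s_i$ of the nodes have height at least $i$. This gives the stated degrees and tail. Write $X\ll Y$ if $X/Y\to0$ as $\mu\to0$, uniformly in the heights and in the move considered. Since $p_i\asymp w_{i-1}^\nu$,
\begin{equation}\label{sep}
p_i\ll w_{i-1},\qquad i\,w_{i-2}\ll p_i,\qquad w_{i-3}^\beta\ll p_i,\qquad n\,w_{n-1}\ll j_n .
\end{equation}
We measure energies in units of $\mu/N$, and all comparisons below follow from (\ref{sep}).

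No link can be deleted. Consider a link between heights $i-1$ and $i$. Shifting its lower end raises the path term by at least $cw_{i-1}$ and saves at most $Cp_{i-1}$. Shifting its upper end to height $t$ changes the path term by $2w_{i-1}[i-t+O(n/j_n)]$, because each branch of the root has fewer than $N/j_n$ nodes. For $t<i$ this exceeds the saving, which is at most $Cp_i$. For $t>i$ the gain is at most $Ctw_{t-2}$ and the cost is at least $cp_t$. For $t=i$, which requires $i<n$, the gain is at most $Cnw_{n-2}/j_n\ll1/j_{n-1}$, while the convexity of $k^\alpha$ makes the cost at least $c/j_{n-1}$. So no shift lowers $E$.

Now add a star with $j$ new links, whose highest node has height $t$. It costs at least $c(j^\alpha+p_t)$, and at least $cjp_t$ if its center has height $t$. A shortened path follows the tree from $u$ to a node $x$ of the star, crosses $\delta\in\{1,2\}$ new links to $y$, and follows the tree to $v$. Let $i$ and $i'$ be the greatest heights on its first and last parts. By symmetry take $i\le i'$. For a given $i$ there are at most $2js_i$ possible nodes $u$, and likewise for $v$. If $y$ has height $h_y$, the pair gains at most $2n-i-2i'+h_y-\delta$. There are three cases.

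If $i'=n$, the pair gains at most $t-i-\delta$. The pairs with $i\le t-3$ contribute at most $Cjw_{t-3}\ll j^\alpha+p_t$, by Young's inequality. Those with $i=t-2$ need $\delta=1$ and $h_y=t$. They contribute at most $Cjw_{t-2}\ll jp_t$ if $y$ is the center, and at most $Cw_{t-2}\ll p_t$ if $x$ is.

If $i'\le n-1$ and $i\le n-2$, the total contribution is at most $Cnjw_{n-2}\min\{1,j/j_n\}\le Cnj^\alpha w_{n-2}/p_n\ll j^\alpha$.

If $i=i'=n-1$, a gain needs $\delta=1$. This leaves $2j$ choices of $(x,y)$, which contribute at most $Cjw_{n-1}/j_n\ll j$. Thus no star lowers $E$. $\square$

The condition $\alpha<2$ also has a simple meaning. A hub with $j$ links serves about $j^2$ pairs of neighbors and costs $j^\alpha$, so for $\alpha\ge2$ a single new hub may never pay. To see this, take the undirected de Bruijn graph on words of length $n$ over $Q=n^4$ letters, in which each word is linked to its left and right shifts. It has $N=Q^n$, $D\le n$ and degrees at most $2n^4\le(\ln N)^4$. Words within distance $s<n$ share a block of $n-s$ letters, so a ball of radius $s$ has at most $n^2Q^s$ nodes. A star with $j$ new links helps $(u,v)$ only if $d(u,x)+d(y,v)\le n-2$ for two of its nodes $x,y$. There are at most $4j^2n^5Q^{n-2}$ such pairs, and each gains at most $n$. The left side of (\ref{stab}) is thus at most $4j^2/n^2$, while $\sum_vf(k_v)$ rises by at least $cj^\alpha$. For $\alpha\ge2$ and large $n$, no star improves this graph, although it has no large hubs. We do not know whether such graphs can also resist deletions and shifts.

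These results settle the conjecture of ref.~\cite{vfs} for the energy (1) with $1<\alpha<2$. Low cost and short paths force a heavy tail with a power-law envelope in every local minimum, but they do not force a smooth power law. The rule of avoiding hubs does not remove them: its strength $\alpha$ sets the exponent of the best designs. Under $\gamma=\alpha+1$, the range $1<\alpha<2$, in which changes to one class at a time are enough, becomes the commonly reported range $2<\gamma<3$.

Two limits should be kept in mind. Our statements are asymptotic, and we have not fitted them to software data. Also, the model need not create clustering, as the stable trees show, although it does preserve the clustering demanded by function. If a fraction $\phi$ of the classes lie in triangles of $\Omega_0$, then by Markov's inequality at least half of these have degree at most $(2M/\phi)^{1/\alpha}$. The clustering coefficient is then at least $\phi\,(\phi/2M)^{2/\alpha}$. For fixed $\phi>0$ this is a positive constant in global minima, and at worst an inverse power of $\ln\ln N$ in the local minima of Theorem 1, far above the random value $\langle k\rangle/N$. In this picture the triangles come from what a system has to do, and the hubs and short paths come from optimizing it.

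\begin{thebibliography}{99}
\bibitem{ba} A.-L. Barab\'asi and R. Albert, Science {\bf 286} (1999) 509.
\bibitem{ws} D. J. Watts and S. H. Strogatz, Nature {\bf 393} (1998) 440.
\bibitem{vfs} S. Valverde, R. Ferrer Cancho and R. V. Sol\'e, Europhys. Lett. {\bf 60} (2002) 512.
\bibitem{myers} C. R. Myers, Phys. Rev. E {\bf 68} (2003) 046116.
\bibitem{fs} R. Ferrer i Cancho and R. V. Sol\'e, Lect. Notes Phys. {\bf 625} (2003) 114.
\bibitem{colizza} V. Colizza, J. R. Banavar, A. Maritan and A. Rinaldo, Phys. Rev. Lett. {\bf 92} (2004) 198701.
\bibitem{barbosa} V. C. Barbosa, R. Donangelo and S. R. Souza, {\em Emergence of scale-free networks from local connectivity and communication trade-offs}, arXiv:cond-mat/0512526.
\bibitem{flmps} A. Fabrikant, A. Luthra, E. Maneva, C. H. Papadimitriou and S. Shenker, Proc. PODC (2003) 347.
\bibitem{fkp} A. Fabrikant, E. Koutsoupias and C. H. Papadimitriou, Proc. ICALP (2002) 110.
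\bibitem{bbbcr} N. Berger, B. Bollob\'as, C. Borgs, J. Chayes and O. Riordan, {\em Degree distribution of the FKP network model}, Proc. ICALP (2003).
\bibitem{dsouza} R. M. D'Souza, C. Borgs, J. T. Chayes, N. Berger and R. D. Kleinberg, Proc. Natl. Acad. Sci. USA {\bf 104} (2007) 6112.
\bibitem{pso} F. Papadopoulos, M. Kitsak, M. \'A. Serrano, M. Bogu\~n\'a and D. Krioukov, Nature {\bf 489} (2012) 537.
\bibitem{bilo} D. Bil\`o, T. Friedrich, P. Lenzner, S. Lowski and A. Melnichenko, {\em Selfish creation of social networks}, arXiv:2012.06203.
\bibitem{ch} R. Cohen and S. Havlin, Phys. Rev. Lett. {\bf 90} (2003) 058701.
\bibitem{cl} F. Chung and L. Lu, Proc. Natl. Acad. Sci. USA {\bf 99} (2002) 15879.
\bibitem{vr} M. Vila-Mi\~nana and F. Radicchi, {\em Efficient generation of networks with minimal average shortest-path distance}, arXiv:2608.04131.
\bibitem{dhmz} E. D. Demaine, M. Hajiaghayi, H. Mahini and M. Zadimoghaddam, {\em The price of anarchy in cooperative network creation games}, arXiv:0902.1400.
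\bibitem{tz} M. Thorup and U. Zwick, J. ACM {\bf 52} (2005) 1.
\bibitem{aldous} D. J. Aldous, {\em Spatial transportation networks with transfer costs: asymptotic optimality of hub and spoke models}, arXiv:cond-mat/0702502.
\end{thebibliography}

\end{document}
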